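# Estimating Network Spillovers without Recovering the Network: Minimax Rates under Measurement Error

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper determines how accurately a spillover coefficient can be estimated from a panel when the network is observed once, with an unbiased error of unknown distribution. The network need not be low-rank or sparse. The error may be dense, dependent across links, and correlated with the fixed effects. With $n$ units, $T$ periods, effective degree $d$, noise-to-signal ratio $\eta\le1$ and no contextual effect, the minimax rate is
$$\sqrt{\frac d{nT}}+\sqrt{\frac{\eta}{nd}}+\min\Big\{\eta,\ \frac dT\,e^{-\Theta(T/d^2)}\Big\}.$$
When the error does not vanish, consistent estimation is possible if and only if $T/d\to\infty$, whereas recovering the network takes at least of order $d^2\log(en/d)$ periods. The upper bound comes from a closed-form estimator whose instrument is learned from outcomes in other periods. We also give tests and standard errors, and we treat contextual effects when $T\gg d^2\log n$.

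**Keywords:** network spillovers, measurement error, minimax rates, instrumental variables, panel data

## 1. Introduction

Spillover estimates inform how policies are targeted and how shocks are expected to spread. They rest on a matrix of links that is usually sampled, self-reported or imputed. The usual instruments are built from that same matrix (Bramoullé et al., 2009), so its errors contaminate both the regressor and the instrument.

Existing remedies assume that the error is small or supply information about it. Lewbel et al. (2024) show that sufficiently rare misclassification can be ignored. Lewbel et al. (2025) estimate misclassification rates from a second report or from an unsymmetrized one. Boucher and Houndetoungan (2025) use a consistent estimate of the network's distribution, and Marray (2024) uses knowledge of the sampling scheme. Papamichalis et al. (2026) combine repeated reports with a finite-dimensional network model.

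Another strand first denoises the network. Hayes and Levin (2026) do so under a low-rank model. Li, de Paula and Wang (2026, henceforth LPW), our starting point, do so in a panel under a low-rank-plus-sparse model. For networks of bounded degree, their consistency result needs the largest entry of the error to vanish. Their normal limit needs it to be $o((nT)^{-1/2})$. These are sufficient conditions. They leave open whether denoising is needed at all, and what the best estimator can achieve.

We answer both questions for unbiased errors. The outcomes are themselves a second measurement of the network, up to scale, and its noise is unrelated to the reporting error. This measurement can be far too noisy to reveal any link and still be a good instrument. Our main result, Theorem 2, gives the minimax rate. When the error is comparable in size to the network, it reads as follows.

| Number of periods | Minimax error for the spillover | Network recoverable? |
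|---|---|---|
| $T\lesssim d$ | constant | no |
| $d\ll T\lesssim d^2$ | $d/T$ | no |
| $d^2\ll T\ll d^2\log(en/d)$ | $d^{-1}e^{-\Theta(T/d^2)}$ | no |
| $T\gg d^2\log(en/d)$ | $(nd)^{-1/2}$ | not needed |

In the two middle rows, the spillover is estimable although every network estimator fails. The lower bound uses networks that are low-rank plus sparse, so that structure does not improve the worst-case rate. For bounded degrees and $T\gg\log n$, we also obtain $\sqrt{nT}$-inference under dense errors whose spectral norm does not vanish, with or without contextual effects.

Several ingredients have precedents. Internal panel instruments for mismeasured regressors go back to Griliches and Hausman (1986), and split-sample instruments to Angrist and Krueger (1995). Manresa (2016) and de Paula et al. (2025) recover networks from panel outcomes. Jung and Liu (2023) and Boot and Juodis (2026) test for the absence of peer effects using other units' covariates and no network, but do not estimate the coefficient. Hayes and Levin (2025) prove a minimax lower bound for a correctly observed network, and our first term is its panel analogue. That signal strength can be estimated before the coefficients themselves is known in high-dimensional regression (Verzelen and Gassiat, 2018; Kong and Valiant, 2018). Our lower bound uses the second-moment method of Ingster and Suslina (2003).

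Section 2 gives the intuition and Section 3 defines the estimators. Section 4 states the assumptions and results, and Section 5 concludes. All proofs are in the appendices.

## 2. Motivation

Let $W_0$ be the true network and $W=W_0+E$ the observed one. Write $\langle A,B\rangle=\operatorname{tr}(A^\top B)$. This section is heuristic and keeps only first-order network effects.

### 2.1 Why one noisy network is not enough

The response of outcomes to other units' covariates is the matrix $A\approx\lambda_0\beta_0W_0$, where $\lambda_0$ is the spillover and $\beta_0$ the own effect. The conventional estimator behaves like
$$\frac{\langle A,W\rangle}{\beta_0\|W\|_F^2}\approx\lambda_0\,\frac{\|W_0\|_F^2}{\|W_0\|_F^2+\|E\|_F^2}.$$
Correcting it requires $\|E\|_F^2$, which $W$ alone does not reveal. A respondent who names four friends may have four or forty.

### 2.2 Outcomes as a second measurement

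Two halves of the panel give independent estimates $\widehat A_1,\widehat A_2$ of $A$, each with entrywise noise of order $T^{-1/2}$. The reverse regression
$$\frac{\langle\widehat A_1,\widehat A_2\rangle}{\beta_0\langle\widehat A_1,W\rangle}\approx\lambda_0$$
contains no product of an error with itself. If each unit has $d$ links of weight $1/d$, the numerator has signal of order $n/d$ and noise of order $n/T$. The relative error is therefore $d/T$. Detecting an individual link requires $T\gtrsim d^2$.

## 3. Methodology

### 3.1 Estimation

We study the model of LPW with one covariate:
$$Y_t=\lambda_0W_0Y_t+\alpha+\iota_t\mathbf 1+\beta_0X_t+\gamma_0W_0X_t+\varepsilon_t,\qquad W=W_0+E.\tag{1}$$
Here $Y_t,X_t\in\mathbb R^n$, $t=1,\dots,T$, and $T\ge4$. The data are $W$ and $(Y_t,X_t)_{t\le T}$. The fixed effects $\alpha$ and $\iota_t$ are unrestricted and may depend on all other variables, including $E$.

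Let $J=I-\mathbf1\mathbf1^\top/n$ and $m=\lfloor T/4\rfloor$. We remove the fixed effects by setting
$$\dot Y_t=J(Y_{2t}-Y_{2t-1})/\sqrt2,\qquad t=1,\dots,2m,$$
and likewise for $\dot X_t$. The indices $t\le m$ form the *training fold*, and the others form the *estimation fold*. A bar denotes an average over the estimation fold. Define
$$\mathcal PM=JMJ-\frac{\operatorname{tr}(JM)}{n-1}J.$$
This is the orthogonal projection onto $\mathbb M=\{M:M=JMJ,\ \operatorname{tr}M=0\}$. For $M\in\mathbb M$, the instrument $M\dot X_t$ gives the moment function
$$\psi_t(M;\lambda,\gamma)=(M\dot X_t)^\top(\dot Y_t-\lambda W\dot Y_t-\gamma W\dot X_t).\tag{2}$$
The zero trace eliminates $\beta_0$ from its expectation.

### 3.2 The outcome-instrumented estimator

Let $\phi_h(z)=\operatorname{sign}(z)(|z|-h)_+$ act entrywise. From the training fold compute
$$\widehat\Pi=\frac1m\sum_{t\le m}\dot Y_t\dot X_t^\top,\qquad M_1=\mathcal P\phi_h(\widehat\Pi),\qquad M_2=\mathcal P(M_1^2).$$
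Without a contextual effect, set
$$\widehat\lambda(M)=\frac{\sum_{t>m}(M\dot X_t)^\top\dot Y_t}{\sum_{t>m}(M\dot X_t)^\top W\dot Y_t},\tag{3}$$
truncated to $[-1,1]$ and equal to zero if the denominator vanishes. Our estimator is $\widehat\lambda_h=\widehat\lambda(M_1)$. The conventional estimator is $\widehat\lambda_W=\widehat\lambda(\mathcal PW)$.

With a contextual effect, $(\widehat\lambda,\widehat\gamma)$ solves $\bar\psi(M_a;\lambda,\gamma)=0$ for $a=1,2$. We then set $\widehat\beta=\bar\psi(J;\widehat\lambda,\widehat\gamma)/(n-1)$. In both cases the regressors use the raw matrix $W$.

### 3.3 Bias of the conventional estimator

Put $\pi_0=\lambda_0\beta_0+\gamma_0$ and $U=J(I-\lambda_0W_0)^{-1}$. Lemma 2 shows that, given $M\in\mathbb M$ and $E$, the moment (2) at the true parameters has mean
$$-\pi_0\langle E,MU^\top\rangle.$$
For $M=\mathcal PW$, this contains a term quadratic in $E$. For $M=M_1$, it is linear in $E$ and averages out, however poorly $M_1$ approximates the network.

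## 4. Asymptotic theory

We write $\|\cdot\|_1$, $\|\cdot\|_\infty$, $\|\cdot\|_2$ and $\|\cdot\|_F$ for the column-sum, row-sum, spectral and Frobenius norms, and $|A|_{1,1}=\sum_{ij}|A_{ij}|$. Fix $\kappa>1$. Positive constants $c,C$ depend only on $\kappa$ and may change between occurrences. Let $F=\|\mathcal PW_0\|_F^2$.

**Assumption 1 (Network and parameters).**

1. $W_0$ is non-stochastic, has zero diagonal, and satisfies $W_0\mathbf1=\mathbf1$.
2. $\|W_0\|_1\vee\|W_0\|_\infty\le\kappa$ and $|\lambda_0|(\|W_0\|_1\vee\|W_0\|_\infty)\le1-1/\kappa$.
3. $|\beta_0|\vee|\gamma_0|\le\kappa$ and $|\pi_0|\ge1/\kappa$.
4. $F\ge n/(\kappa d)$ for a number $d\in[1,n]$.

The first three conditions are the usual normalization, stability and relevance requirements. The fourth defines the effective degree $d$. For a $k$-regular graph with equal weights, $F=n/k-n/(n-1)$. Rank, support and symmetry are unrestricted.

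**Assumption 2 (Covariate and disturbances).** The pairs $(X_t,\varepsilon_t)$ are i.i.d. over $t$, and $X_t$ is independent of $\varepsilon_t$. The entries of $X_t$ are independent with mean zero and variance one. For $V\in\{X_t,\varepsilon_t\}$ and all $a\in\mathbb R^n$, $\mathbb Ee^{a^\top V}\le e^{\kappa\|a\|^2/2}$. Finally, $\operatorname{Var}(\varepsilon_t)\succeq I/\kappa$.

The leading case is a randomized treatment. The disturbances may be heteroskedastic and cross-sectionally correlated. They may also contain further covariates independent of $X_t$, together with their contextual effects.

**Assumption 3 (Noise).** $E$ has mean zero and is independent of $(X_t,\varepsilon_t)_{t\le T}$. For every non-random matrix $M$,
$$\mathbb E\langle E,M\rangle^2\le\sigma^2\|M\|_F^2,\qquad\text{and}\qquad\mathbb E[EE^\top]\preceq w^2I.$$

Only second moments are restricted, and the estimators of Section 3 do not use the law of $E$. Endogeneity enters through the fixed effects. This covers the Monte Carlo design of LPW, where the part of the disturbance correlated with $E$ is constant over time. Some centering condition is unavoidable, because Appendix B.1 shows that networks of different scale can generate identical outcomes.

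**Example 1 (Dense errors).** If $\operatorname{Var}(\operatorname{vec}E)\preceq\sigma^2I$, both bounds hold with $w=\sigma\sqrt n$. This includes independent heteroskedastic errors, symmetric errors, and the Gaussian example of LPW. ∎

**Example 2 (Missing links).** Each unit has $d\ge2$ equally weighted links. Independently across units, it reports a uniformly random subset containing at least a fraction $p>0$ of them. The analyst row-normalizes the reports and does not know $p$. Then $\mathbb EW=W_0$. The variance formula for sampling without replacement gives both bounds with $\sigma^2=\eta/d^2$ and $w^2=\eta/d$, where $\eta=2(1-p)/p$. ∎

Throughout, let
$$\omega=\sigma+\frac{1+w}{\sqrt T}.$$

**Theorem 1 (Performance of the outcome-instrumented estimator).** *Suppose Assumptions 1–3 hold and $\gamma_0=0$. There is $c_*\in(0,1]$, depending only on $\kappa$, such that for $0\le h\le c_*/d$,*
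$$\big\{\mathbb E(\widehat\lambda_h-\lambda_0)^2\big\}^{1/2}\le C\,\omega\Big(\sqrt{\frac dn}+\frac d{\sqrt T}\,e^{-cTh^2}\Big).\tag{4}$$

No separate rank condition is needed: the instrument is relevant for every network in the class. The choice $h=0$ requires no tuning and is as good as any other in (4) when $T\le d^2$.

Let $\mathfrak M(d,\eta)$ be the set of models satisfying Assumptions 1–3 with $\gamma_0=0$, $\sigma^2=\eta/d^2$ and $w^2=\eta/d$. In this set $\mathbb E\|E\|_F^2\le\kappa\eta F$, so $\eta$ is a noise-to-signal ratio. Define
$$\mathcal R=\inf_{\widetilde\lambda}\sup_{\mathfrak M(d,\eta)}\mathbb E|\widetilde\lambda-\lambda_0|,\qquad
\rho(a)=\sqrt{\frac d{nT}}+\sqrt{\frac\eta{nd}}+\min\Big\{\eta,\ \frac dTe^{-aT/d^2}\Big\}.$$
The infimum is over all estimators.

**Theorem 2 (Minimax rate).** *Let $n$ and $\kappa$ exceed numerical constants. For all $T\ge4$, $1\le d\le n$ and $0\le\eta\le1$,*
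$$c\,\rho(C)\le\mathcal R\le C\rho(c).$$
*The upper bound is attained by $\widehat\lambda_W$ or by $\widehat\lambda_h$ with $h=c_*/d$, according to which term of the minimum is smaller. The lower bound holds even if $W_0$ and $W$ are nonnegative and row-normalized and the disturbances are independent and Gaussian.*

The first term of $\rho$ is the error with a known network. The second comes from the part of $E$ that is proportional to the network, which outcomes cannot correct. The third is the price of not knowing how noisy the network is. The two bounds agree up to a constant factor when $T\le d^2$ and when $T\ge Cd^2\log(en/d)$. In between, they differ in the constant in the exponent.

**Corollary 1.** *Let $\kappa$ be as in Theorem 2.*

*(a) Suppose $n\to\infty$, $\eta$ is bounded away from zero, and $\eta=O(d)$. A uniformly consistent estimator over $\mathfrak M(d,\eta)$ exists if and only if $T/d\to\infty$. In that case $\widehat\lambda_h$ with $h=0$ is one.*

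*(b) In the setting of Theorem 2, if $T\le\min\{d/\eta,d^2\}$, the conventional estimator $\widehat\lambda_W$ is minimax up to a constant.*

Part (a) covers Example 2 even when each unit reports a single link. Part (b) says that in short panels no correction improves the worst-case rate.

The networks in the lower bound are the sum of a sparse matrix and a matrix of rank $O(d)$ with entries $O(1/n)$. They satisfy the structural Assumption 1 of LPW when $d=o(\sqrt n)$. There is no conflict with their results, because our least favorable errors have entries as large as a link.

**Proposition 1 (The network is harder to learn than the spillover).** *Let $n$ and $\kappa$ be as in Theorem 2. If $T\le cd^2\log(en/d)$, then*
$$\inf_{\widetilde W}\sup_{\mathfrak M(d,1)}\mathbb E\|\widetilde W-W_0\|_F^2\ge c\,n/d.$$

For a network of degree $d$, $n/d$ is the order of $\|W_0\|_F^2$. Hence, for $d\ll T\ll d^2\log(en/d)$, no denoiser is uniformly consistent in relative Frobenius error, while $\widehat\lambda_h$ is.

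To separate endogenous from contextual effects, we use a quantitative form of the condition of Bramoullé et al. (2009).

**Assumption 4 (Reflection).** $\|J(a_0I+a_1W_0+a_2W_0^2)\|_F^2\ge F\|a\|^2/\kappa$ for all $a\in\mathbb R^3$.

**Theorem 3 (Contextual effects).** *Suppose Assumptions 1–4 hold, $n\to\infty$, $T/(d^2\log n)\to\infty$ and $\omega\sqrt{d/n}\to0$. Let $h=C_h\sqrt{\log n/T}$ for a sufficiently large constant $C_h$. Then*
$$\|(\widehat\lambda,\widehat\beta,\widehat\gamma)-(\lambda_0,\beta_0,\gamma_0)\|=O_p\big(\omega\sqrt{d/n}\big).$$

For inference, let $k=1$ and $\vartheta=\lambda$ when $\gamma_0=0$ is imposed. Otherwise let $k=2$ and $\vartheta=(\lambda,\gamma)$. Stack $\psi_t(M_a;\cdot)$, $a\le k$, in $\psi_t(\vartheta)$, and let $\widehat\Sigma(\vartheta)$ be its sample covariance over the estimation fold. Put $\widehat D=-\partial\bar\psi/\partial\vartheta^\top$ and $\widehat V=\widehat D^{-1}\widehat\Sigma(\widehat\vartheta)\widehat D^{-\top}/m$.

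**Theorem 4 (Inference).** *Suppose Assumptions 1–3 hold, $T\to\infty$, $w=O(1)$ and $\sigma^2T\to0$.*

*(a) If $M_1,\dots,M_k$ are linearly independent with probability tending to one, then*
$$m\,\bar\psi(\vartheta_0)^\top\widehat\Sigma(\vartheta_0)^{-1}\bar\psi(\vartheta_0)\overset d\to\chi^2_k.$$

*(b) Suppose that $k=1$ and Theorem 1 applies with (4) tending to zero, or that $k=2$ and Theorem 3 applies. Then $(\widehat\vartheta_j-\vartheta_{0j})/\widehat V_{jj}^{1/2}\overset d\to\mathcal N(0,1)$ for each $j$. Moreover, $\widehat V_{jj}^{1/2}$ is $O_p$ of the rate in the corresponding theorem.*

Part (a) is an Anderson–Rubin test and does not require a strong instrument.

**Remark 1 (Comparison under dense Gaussian noise).** Take bounded degrees, i.i.d. $\mathcal N(0,\sigma^2)$ errors and $T\gg\log n$.

- The network-error term in the bound of LPW is at least of order $\sigma\sqrt{\log n}$. In Theorem 3 it is $\sigma/\sqrt n+\sigma/\sqrt T$, so $\sigma$ may even diverge.
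- Their normal limit requires $\sigma\sqrt{nT\log n}\to0$. Theorem 4 requires $\sigma\sqrt n=O(1)$ and $\sigma\sqrt T\to0$, and gives standard errors of order $(nT)^{-1/2}$.

Under Assumption 3 alone, a restriction on $\sigma\sqrt T$ is needed for intervals of this length, since the second term of $\rho$ is $\sigma\sqrt{d/n}$. ∎

## 5. Conclusions

When network errors are unbiased, what matters for spillover estimation is the length of the panel relative to the degree. Below $T\asymp d$, a non-vanishing error cannot be corrected. Above it, outcomes supply an instrument well before they reveal the network.

The results have limits. They assume a serially independent covariate. They exclude biased errors and errors correlated with time-varying disturbances, both of which LPW allow when the error is small. The lower bound uses unknown heteroskedasticity. With contextual effects, the minimax rate for $T\lesssim d^2\log n$ remains open. We report no numerical evidence.

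## Appendix A. Proofs of the upper bounds

### A.1 Notation and lemmas

Let $x_t=(X_{2t}-X_{2t-1})/\sqrt2$, and define $e_t$ in the same way from $\varepsilon$. These pairs satisfy Assumption 2. Put
$$\Pi=U(\beta_0I+\gamma_0W_0),\qquad P=\mathcal PW_0,\qquad\Gamma=\mathcal P\Pi.$$
Since $W_0\mathbf1=\mathbf1$, we have $JW_0=JW_0J$, $U=JUJ$ and $\Pi=J\Pi J$. Also
$$\dot X_t=Jx_t,\quad\dot Y_t=\Pi x_t+Ue_t,\quad U=J+\lambda_0JW_0U,\quad\Pi=\beta_0J+\pi_0JW_0U.\tag{A.1}$$
By the Neumann series and $\|A\|_2^2\le\|A\|_1\|A\|_\infty$, the row-sum, column-sum and spectral norms of $W_0,U,\Pi,P,\Gamma$ are at most $C$. Note also that $|\lambda_0|\le1-1/\kappa$.

For every fixed matrix $Q$,
$$\|x_t^\top Qx_t-\operatorname{tr}Q\|_{L^4}+\|x_t^\top Qe_t\|_{L^4}\le C\|Q\|_F.\tag{A.2}$$
The first bound is the moment form of the Hanson–Wright inequality (Vershynin, 2018, Theorem 6.2.1). For the second, condition on $x_t$ to get $\mathbb E(x_t^\top Qe_t)^4\le C\,\mathbb E\|Q^\top x_t\|^4$, and apply the first bound to $QQ^\top$.

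**Lemma 1 (Relevance).** *For $v\perp\mathbf1$, $v^\top Uv\ge\|v\|^2/(4\kappa)$. Moreover, $\|JW_0\|_F^2\le CF$,*
$$\langle P,W_0U\rangle\ge\frac F{8\kappa},\qquad\text{and}\qquad cF\le\|\Gamma\|_F^2\le\|\Pi-\beta_0I\|_F^2\le CF.$$

*Proof.* Write $v=(I-\lambda_0W_0)y$, so that $\|v\|\le2\|y\|$. Then $v^\top Uv=v^\top y\ge\|y\|^2/\kappa$, which gives the first claim.

Since $\operatorname{tr}(JW_0)=-1$, we have $JW_0=P-J/(n-1)$. Hence $\|JW_0\|_F^2=F+1/(n-1)\le CF$, because $F\ge1/\kappa$. By (A.1), $\langle P,U\rangle=\lambda_0\langle P,W_0U\rangle$. Therefore
$$\Big(1+\frac{\lambda_0}{n-1}\Big)\langle P,W_0U\rangle=\langle P,PU\rangle\ge\frac F{4\kappa},$$
where the inequality applies the first claim to each row of $P$. The factor on the left lies in $(0,2]$.

Finally, $\langle P,\Gamma\rangle=\pi_0\langle P,W_0U\rangle$, so Cauchy–Schwarz gives $\|\Gamma\|_F^2\ge cF$. The upper bounds follow from $\mathcal PI=0$ and $\Pi-\beta_0I=\pi_0JW_0U-\beta_0\mathbf1\mathbf1^\top/n$. ∎

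Let $\mathcal G$ be generated by $E$ and $(x_t,e_t)_{t\le m}$. Abbreviate $\psi_t(M)=\psi_t(M;\lambda_0,\gamma_0)$, and set
$$z_{1t}(M)=(M\dot X_t)^\top W\dot Y_t,\qquad z_{2t}(M)=(M\dot X_t)^\top W\dot X_t.$$

**Lemma 2 (Moments).** *Let $M=JMJ$ be $\mathcal G$-measurable. Given $\mathcal G$, the variables $\psi_t(M)$, $z_{1t}(M)$ and $z_{2t}(M)$ are i.i.d. over $t>m$. Their respective means are*
$$\beta_0\operatorname{tr}M-\pi_0\langle E,MU^\top\rangle,\qquad\langle M,W_0\Pi\rangle+\langle E,M\Pi^\top\rangle,\qquad\langle M,W_0\rangle+\langle E,M\rangle.$$
*Their centered $L^4$ norms are at most $C(\|M\|_F+\|M^\top E\|_F)$.*

*If $M$ depends only on the training fold, then, given $M$, the averages $\bar\psi,\bar z_1,\bar z_2$ are within $C\omega\|M\|_F$ in $L^2$ of $\beta_0\operatorname{tr}M$, $\langle M,W_0\Pi\rangle$ and $\langle M,W_0\rangle$ respectively.*

*Proof.* The model gives
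$$J(\dot Y_t-\lambda_0W_0\dot Y_t-\gamma_0W_0\dot X_t)=J(\beta_0x_t+e_t),\qquad\lambda_0\dot Y_t+\gamma_0\dot X_t=U(\pi_0x_t+\lambda_0e_t).$$
Hence
$$\psi_t(M)=x_t^\top M^\top(\beta_0I-\pi_0EU)x_t+x_t^\top M^\top(I-\lambda_0EU)e_t.\tag{A.3}$$
Similarly, $z_{1t}=x_t^\top M^\top W(\Pi x_t+Ue_t)$ and $z_{2t}=x_t^\top M^\top WJx_t$. The means follow, and (A.2) gives the $L^4$ bounds.

If $M$ depends only on the training fold, it is independent of $E$. By Assumption 3, each mean term involving $E$ then has $L^2$ norm at most $C\sigma\|M\|_F$. Also $\mathbb E[\|M^\top E\|_F^2\mid M]\le w^2\|M\|_F^2$. Since $m\ge T/8$, the last claim follows. ∎

**Lemma 3 (First stage).** *Let $\Delta=\widehat\Pi-\Pi$ and $0\le h\le1/d$. Then*

1. $\mathbb P(|\Delta_{ij}|>u)\le2\exp\{-cT\min(u^2,u)\}$ *for all* $u>0$;
2. $\mathbb E\langle\Delta,\Gamma\rangle^2\le CF/T$;
3. $\mathbb E\|M_1\|_F^2\le C(F+n^2T^{-1}e^{-cTh^2})$.

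*Proof.* By (A.1), $\mathbb E\widehat\Pi=\Pi$. Each $\dot Y_{it}\dot X_{jt}$ is a product of two sub-Gaussian variables with bounded norms. Part 1 is therefore Bernstein's inequality (Vershynin, 2018, Section 2.8). Part 2 follows from (A.2), Lemma 1, and $\langle\dot Y_t\dot X_t^\top,\Gamma\rangle=x_t^\top\Gamma^\top(\Pi x_t+Ue_t)$.

For part 3, $h\le1$ implies $\min\{(h+u)^2,h+u\}\ge\{h^2+\min(u^2,u)\}/2$. Thus
$$\mathbb E\phi_h(\Delta_{ij})^2=\int_0^\infty2u\,\mathbb P(|\Delta_{ij}|>h+u)\,du\le CT^{-1}e^{-cTh^2}.$$
The function $\phi_h$ is 1-Lipschitz and moves its argument by at most $h$. So, entrywise,
$$|\phi_h(\widehat\Pi)-\beta_0I|\le|\Pi-\beta_0I|+|\phi_h(\Delta)|+2hI.$$
Conclude using $\|M_1\|_F\le\|\phi_h(\widehat\Pi)-\beta_0I\|_F$, Lemma 1, and $nh^2\le n/d\le\kappa F$. ∎

### A.2 Proof of Theorem 1

Before truncation, $\widehat\lambda_h-\lambda_0=\bar\psi(M_1)/\bar z_1(M_1)$. Put $D=\langle M_1,W_0\Pi\rangle$. As $\gamma_0=0$, we have $\Pi=\beta_0U$, and (A.1) gives $\lambda_0D=\langle M_1,\Gamma\rangle$. Since $\Gamma\in\mathbb M$,
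$$\langle M_1,\Gamma\rangle=\langle\phi_h(\widehat\Pi),\Gamma\rangle\ge\|\Gamma\|_F^2+\langle\Delta,\Gamma\rangle-h|\Gamma|_{1,1}.$$
Here $|\Gamma|_{1,1}\le Cn\le CdF$. By Lemma 1 and $|\lambda_0|\le1$, we can choose $c_*$ and $c_1>0$ so that
$$|D|\ge2c_1F-|\langle\Delta,\Gamma\rangle|.\tag{A.4}$$
Define
$$\epsilon^2=\frac{\omega^2\,\mathbb E\|M_1\|_F^2}{F^2}+\frac1{FT}.$$
Lemmas 2 and 3, (A.4) and Chebyshev's inequality give
$$\mathbb P(|\bar z_1|<c_1F)\le C\epsilon^2,\qquad\mathbb E\bar\psi^2\le C\epsilon^2F^2.$$
The error is at most $|\bar\psi|/(c_1F)$ when $|\bar z_1|\ge c_1F$, and it is always at most $2$. So the mean squared error is at most $C\epsilon^2$. Part 3 of Lemma 3 and $F\ge n/(\kappa d)$ yield (4). ∎

### A.3 Proof of the upper bound in Theorem 2

In $\mathfrak M(d,\eta)$ with $\eta\le1$, we have $\omega\le\sqrt\eta/d+2/\sqrt T$. Take $h=c_*/d$ in (4) and expand the product. The cross term satisfies
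$$\sqrt{\frac\eta T}\,e^{-cT/d^2}\le\frac dT\sqrt{\frac T{d^2}}\,e^{-cT/d^2}\le C\frac dT\,e^{-cT/(2d^2)}.$$
This gives the bound with the second term of the minimum.

For $\widehat\lambda_W$, apply the first part of Lemma 2 with $M=P+\mathcal PE$. The conditional means of $\bar\psi$ and of $\bar z_1-\langle P,W_0\Pi\rangle$ consist of two kinds of terms:

- terms $\langle E,Q\rangle$ with $Q$ non-random and $\|Q\|_F\le C\sqrt F$;
- terms bounded by $C\|E\|_F^2$.

Their conditional standard deviations are at most $CT^{-1/2}(\sqrt F+\|E\|_F+\|E\|_F^2)$. Since $\mathbb E\|E\|_F^2\le\kappa\eta F$,
$$\mathbb E|\bar\psi|+\mathbb E|\bar z_1-\langle P,W_0\Pi\rangle|\le CF\Big(\sqrt{\frac d{nT}}+\sqrt{\frac\eta{nd}}+\eta\Big).$$
Lemma 1 and $|\beta_0|\ge1/\kappa$ give $|\langle P,W_0\Pi\rangle|\ge cF$. Conclude as in A.2, using Markov's inequality. ∎

### A.4 Proof of Theorem 3

**Step 1: the instruments converge.** By Lemma 3, $\max_{ij}|\Delta_{ij}|\le h$ with probability tending to one. On this event, $\phi_h(\widehat\Pi_{ij})$ lies between $0$ and $\Pi_{ij}$, and within $2h$ of $\Pi_{ij}$. Hence $\|M_1\|_2\le C$ and
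$$\|M_1-\Gamma\|_F^2\le2h|\Pi|_{1,1}\le Chn=o(F).$$
Put $\Gamma_1=\Gamma$ and $\Gamma_2=\mathcal P(\Gamma^2)$. It follows that $\|M_a-\Gamma_a\|_F=o(\sqrt F)$ and $\|M_a\|_F\le C\sqrt F$ for $a=1,2$.

Let $R_1=\mathcal P(W_0\Pi)$ and $R_2=P$. Both have Frobenius norm at most $C\sqrt F$. So $D=(\langle M_a,R_b\rangle)_{ab}$ differs from $D^0=(\langle\Gamma_a,R_b\rangle)_{ab}$ by $o(F)$.

**Step 2: $D^0$ is well conditioned.** Work with operators on $\mathbf1^\perp$, where $J$ is the identity. Put $A=JW_0$ and $G=AU$, so that $U=(J-\lambda_0A)^{-1}=J+\lambda_0G$. For a unit vector $u\in\mathbb R^2$, let $N=u_1R_1+u_2R_2$. Then
$$N=U(q_1A+q_2A^2)-q_0J,\qquad q_1=\beta_0u_1+u_2,\qquad q_2=\gamma_0u_1-\lambda_0u_2,$$
for some $|q_0|\le C$. The map $u\mapsto(q_1,q_2)$ has determinant $-\pi_0$, so $\|(q_1,q_2)\|\ge c$.

Equivalently, $N=Up(A)$ with
$$p(A)=-q_0J+(q_1+\lambda_0q_0)A+q_2A^2.$$
Assumption 4 gives $\|N\|_F\ge\|p(A)\|_F/2\ge c\sqrt F$.

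Next, $U^2=(J+\lambda_0G)^2$, $U^2A=G+\lambda_0G^2$ and $U^2A^2=G^2$. So $UN=U^2p(A)$ is a combination of $J,G,G^2$ with bounded coefficients. Since $\Gamma$ equals $\pi_0G$ minus a bounded multiple of $J$, we get $\mathcal P(UN)=a_1\Gamma_1+a_2\Gamma_2$ with $\|a\|\le C$. Applying Lemma 1 to the columns of $N$,
$$a^\top D^0u=\langle UN,N\rangle\ge\|N\|_F^2/(4\kappa)\ge cF.$$
Thus the smallest singular value of $D^0$ is at least $cF$.

**Step 3: conclusion.** Lemma 2 gives $\widehat D-D=O_p(\omega\sqrt F)=o_p(F)$ and $\bar\psi(\vartheta_0)=O_p(\omega\sqrt F)$. Therefore
$$\widehat\vartheta-\vartheta_0=\widehat D^{-1}\bar\psi(\vartheta_0)=O_p(\omega/\sqrt F).$$
Lemma 2 with $M=J$ then gives $\widehat\beta-\beta_0=O_p(\omega/\sqrt n)+O_p(\|\widehat\vartheta-\vartheta_0\|)$. ∎

### A.5 Proof of Theorem 4

All the statistics are invariant to nonsingular recombination of the instruments. We may therefore take $M_1,\dots,M_k$ to be orthonormal.

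(a) By Lemma 2 and Assumption 3, given $\mathcal G$ the vectors $\psi_t(\vartheta_0)$ are i.i.d. Their mean is $O_p(\sigma)=o_p(m^{-1/2})$, and their fourth central moments are $O_p(1)$. Let $\Sigma$ be their conditional covariance.

For a unit vector $a$, put $M=\sum_ja_jM_j$ and $Q=M^\top(I-\lambda_0EU)$. The two terms in (A.3) are uncorrelated, so $a^\top\Sigma a\ge\|Q\|_F^2/\kappa$. Moreover,
$$\|Q\|_F\ge\langle Q,M^\top\rangle=1-\lambda_0\sum_{j,j'}a_ja_{j'}\langle E,M_jM_{j'}^\top U^\top\rangle=1-O_p(\sigma),$$
uniformly in $a$. Hence $\Sigma\succeq I/(2\kappa)$ with probability tending to one.

Conditionally on $\mathcal G$, Lyapunov's theorem gives $\sqrt m\,\Sigma^{-1/2}\bar\psi\overset d\to\mathcal N(0,I)$. Chebyshev's inequality gives $\widehat\Sigma(\vartheta_0)-\Sigma=o_p(1)$. This proves (a).

(b) With orthonormal instruments, $\widehat D-D=O_p(\omega)$, where $D$ is $\mathcal G$-measurable. For $k=1$, (A.4) and Lemma 3 show that $\omega\|D^{-1}\|_2$ is $O_p$ of the bound (4). For $k=2$, Steps 1 and 2 of A.4 show that it is $O_p(\omega/\sqrt F)$. In both cases it is $o_p(1)$, so $\widehat D^{-1}=D^{-1}(I+o_p(1))$.

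The sample variances of the $z_{bt}(M_a)$ are $O_p(1)$, and $\widehat\vartheta$ is consistent. Hence $\widehat\Sigma(\widehat\vartheta)=\Sigma+o_p(1)$. For $k=1$, truncation is inactive with probability tending to one.

Now $\widehat\vartheta-\vartheta_0=\widehat D^{-1}\bar\psi(\vartheta_0)$, and the conditional limit in (a) gives the normal limit. The standard errors are $O_p(\|D^{-1}\|_2/\sqrt m)=O_p(\omega\|D^{-1}\|_2)$. ∎

## Appendix B. Proofs of the lower bounds

Take $n\ge1000$ and $\kappa\ge2016$. No attempt is made to optimize constants.

We use Le Cam's bound in the following form. Suppose two priors fix the spillover at $\lambda^{(0)}$ and $\lambda^{(1)}$, and each puts mass at most $10^{-7}$ outside $\mathfrak M(d,\eta)$. If the induced laws of the data are within total variation $1/2$, then $\mathcal R\ge|\lambda^{(1)}-\lambda^{(0)}|/10$. By Pinsker's inequality, a Kullback–Leibler divergence of at most $1/2$ suffices.

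### B.1 A family of networks

Let $\overline W=(\mathbf1\mathbf1^\top-I)/(n-1)$ be the complete network. Let $S$ have zero diagonal and zero row sums, and put $W_0=\overline W+vS$. Given $\lambda$, define
$$\beta=1+\frac\lambda{n-1},\qquad g(\lambda)=\frac\lambda\beta,\qquad b=g(\lambda)v.$$
Suppose that
$$Y_t=bSY_t+X_t+\xi_t.\tag{B.1}$$
Multiplying by $\beta$ shows that (1) holds with $\gamma_0=0$, $\alpha=0$, $\varepsilon_t=\beta\xi_t$ and $\iota_t=-\lambda\mathbf1^\top Y_t/(n-1)$. So the law of the outcomes depends on $(\lambda,v)$ only through $b$. On $[1/4,1/2]$ we have $0<g'\le1$, $g(1/4)\ge1/5$ and $g(1/2)\ge0.49$.

Set
$$\ell=\lceil d/100\rceil,\qquad s=\lfloor n/(2\ell)\rfloor,\qquad q=\ell s,\qquad r=\lfloor q/2\rfloor,\qquad v_0=1/(3\ell).$$
Then $d/100\le\ell\le d$, $s\ge45$, $n/3\le q\le n/2$ and $n/7\le r\le n/4$.

Choose disjoint blocks $\mathsf S_1,\dots,\mathsf S_\ell$ of $s$ *senders* each, and $r$ other units as *receivers*. Let $u_l$ be the uniform probability vector on $\mathsf S_l$, and let $\mathbf e_j$ be the $j$th unit vector.

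Urn $l$ holds $\ell$ tickets for each sender in $\mathsf S_l$, so it has $q$ tickets in all. Each receiver $i$ draws one ticket from each urn, uniformly and without replacement, and obtains a sender $j_{il}$. We call the pair $(i,l)$ a *slot*. For a set $\mathcal L$ of slots, called links, put
$$S(\mathcal L)=\sum_{(i,l)\in\mathcal L}\mathbf e_i(\mathbf e_{j_{il}}-u_l)^\top.$$
For fixed $i$, the vectors $\mathbf e_{j_{il}}-u_l$ are orthogonal with squared norm $1-1/s$.

Let $S=S(\mathcal L)$ and $v_0/2\le v\le v_0$. Then $W_0$ is nonnegative, because $v/s\le1/n$. Its column sums are at most $1+v\ell\le4/3$.

Also $\mathcal PW_0=vJS$. Each column of $S$ has at most $n/4$ nonzero entries, so $\|JS\|_F^2\ge\frac34\|S\|_F^2\ge|\mathcal L|/2$. If $|\mathcal L|\ge r\ell/4$, it follows that $F\ge n/(2016\ell)$. Assumption 1 then holds for all $\lambda\in[1/4,1/2]$.

Below, the $X_{it}$ are i.i.d. $\mathcal N(0,1)$. The $\xi_{it}$ are independent centered Gaussians with variances in $[1/2,1]$, equal to one for non-receivers. Assumption 2 therefore holds. The senders' outcomes $z=(z_t)_{t\le T}$ are i.i.d. $\mathcal N(0,2)$, and $SY_t$ involves only these. We write it as $Sz_t$.

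### B.2 The first two terms

Fix the tickets and let every slot be a link. Give all the $\xi_{it}$ variance one.

*The term $\sqrt{d/(nT)}$.* Take $v=v_0$ and $E=0$. Compare $\lambda^{(0)}=1/4$ with $\lambda^{(1)}=1/4+\frac14\sqrt{\ell/(nT)}$. The divergence is
$$T(b^{(1)}-b^{(0)})^2\|S\|_F^2\le T\cdot\frac{\ell}{16nT}\cdot v_0^2\,r\ell<\frac12.$$

*The term $\sqrt{\eta/(nd)}$.* Let $\eta>0$ and $E=\zeta S$, with $\zeta$ uniform on $[-\varsigma,\varsigma]$ and $\varsigma^2=\eta/(n\ell d^2)$. Since $\varsigma^2\|S\|_F^2\le\eta/d^2$, the noise bounds of $\mathfrak M(d,\eta)$ hold. Also
$$0.3\sqrt{\eta/(nd)}\le\varsigma/v_0\le0.1.$$
Take $v^{(0)}=3v_0/4$, $v^{(1)}=v^{(0)}-\varsigma/2$ and $\lambda^{(0)}=1/4$. Choose $\lambda^{(1)}\le1/2$ so that $b$ is unchanged.

The panel then has the same law under both hypotheses and is independent of $W$. The two laws of $W=\overline W+(v+\zeta)S$ are at total variation distance $1/4$. Finally, $\lambda^{(1)}-\lambda^{(0)}\ge\varsigma/(10v_0)$.

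### B.3 The third term

**The hypotheses.** Let $0\le\delta\le10^{-4}\eta$. Independently of each other and of the tickets, slots are *reported* with probability $1/2$, *hidden* with probability $\delta/2$, and empty otherwise. Let $O$ and $H$ be the matrices $S(\cdot)$ of the reported and hidden slots. Under both hypotheses the observed network is $W=\overline W+v_0O$.

- Under $\mathsf H_0$: $S=O$, $v=v_0$ and $\lambda^{(0)}=1/4$. The network is measured exactly.
- Under $\mathsf H_1$: $S=O+H$, $v=v_0/(1+\delta)$ and $g(\lambda^{(1)})=(1+\delta)g(1/4)$.

Both hypotheses have the same $b\le1/(12\ell)$, and $\lambda^{(1)}-\lambda^{(0)}\ge\delta/5$. In both, receiver $i$ has
$$\operatorname{Var}(\xi_{it})=1-2b^2\|S_{i\cdot}\|^2,$$
which depends only on the true network.

Under $\mathsf H_1$, given the true links, each is reported independently with probability $p=1/(1+\delta)$. With $\zeta_{il}$ the reporting indicators,
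$$E=v_0\sum_{(i,l)\in\mathcal L}(\zeta_{il}-p)\,\mathbf e_i(\mathbf e_{j_{il}}-u_l)^\top.$$
This has mean zero and is independent of $(X_t,\varepsilon_t)_{t\le T}$. By orthogonality,
$$\mathbb E\langle E,M\rangle^2\le\delta v_0^2\|M\|_F^2\le\frac\eta{d^2}\|M\|_F^2,\qquad\mathbb E[EE^\top]\preceq\delta v_0^2\ell\,I\preceq\frac\eta d\,I.$$
By Hoeffding's inequality, $|\mathcal L|\ge r\ell/4$ except with probability $e^{-r\ell/8}<10^{-7}$. Both priors are therefore admissible for Le Cam's bound.

**Reduction to one row.** Reveal the reported slots and their tickets, which can only increase the divergence. These variables, the covariates and the non-receivers' outcomes have the same joint law under both hypotheses. For each receiver put
$$R_{it}=Y_{it}-X_{it}-bO_{i\cdot}z_t,\qquad V_i=1-2b^2\|O_{i\cdot}\|^2.$$
Under $\mathsf H_0$, the vectors $R_i=(R_{it})_{t\le T}$ are conditionally independent $\mathcal N(0,V_iI_T)$. Under $\mathsf H_1$,
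$$R_{it}=bH_{i\cdot}z_t+\xi_{it},\qquad\operatorname{Var}(\xi_{it})=V_i-2b^2\|H_{i\cdot}\|^2.$$
So $R_{it}$ has variance $V_i$ under both hypotheses. They differ only in its correlation with $z_t$.

Let $\mathcal F_i$ be generated by all reported slots and the hidden slots of receivers before $i$, together with their tickets. Given $(\mathcal F_i,z)$, $R_i$ is independent of the earlier rows. The chain rule and convexity of the divergence give
$$\mathrm{KL}(\mathsf H_1\,\|\,\mathsf H_0)\le\sum_i\mathbb E K_i.$$
Here $K_i$ is the divergence between the two laws of $(z,R_i)$ given $\mathcal F_i$.

Given $\mathcal F_i$, the slots of receiver $i$ are independent. Slot $l$ is hidden with probability $\delta_l$, where $\delta_l=0$ if it is reported and $\delta_l=\delta$ otherwise. If it is hidden, its sender has law $p_l$, the empirical distribution of the unrevealed tickets in urn $l$.

There are $k_l\ge q/2$ unrevealed tickets, and given $k_l$ they form a uniformly random subset. Each sender's count is hypergeometric, with mean $k_l/s$ and variance at most $k_l/s$. Hence
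$$\max_jp_{lj}\le\frac2s,\qquad\mathbb E\|p_l-u_l\|^2\le\frac2q.\tag{B.2}$$

**The second moment.** Let $Z$ be a standard normal vector and $R$ a standard normal scalar. Let $L_y$ be the likelihood ratio of their joint Gaussian law with $\operatorname{Cov}(Z,R)=y$, $\|y\|<1$, against independence. Mehler's expansion in Hermite polynomials gives
$$\mathbb E[L_yL_{y'}]=\sum_{k\ge0}\langle y,y'\rangle^k=\frac1{1-\langle y,y'\rangle}.$$
Let $f,f'$ be independent copies of $H_{i\cdot}$ given $\mathcal F_i$, and put $a=2b^2/V_i\le1/(36\ell^2)$. Since $\mathrm{KL}\le\log(1+\chi^2)$ and the $T$ periods are independent,
$$K_i\le\log\mathbb E\big[(1-a\langle f,f'\rangle)^{-T}\mid\mathcal F_i\big].$$

We have $\langle f,f'\rangle=\sum_lZ_l$ with conditionally independent terms. The term $Z_l$ equals $\mathbb 1\{j_l=j_l'\}-1/s$ if slot $l$ is hidden in both copies, and zero otherwise. Thus $|Z_l|\le1$ and, by (B.2),
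$$\mathbb E[Z_l\mid\mathcal F_i]=\delta_l^2\|p_l-u_l\|^2,\qquad\mathbb E[|Z_l|\mid\mathcal F_i]\le3\delta^2/s.$$

For $|y|\le1/2$ we have $-\log(1-y)\le y+y^2$. Also $(\sum_lZ_l)^2\le\ell\sum_l|Z_l|$. Therefore
$$(1-a\langle f,f'\rangle)^{-T}\le\prod_l\exp\{Ta(Z_l+a\ell|Z_l|)\}.$$
Put $\tau=T/\ell^2\ge Ta$, and use $e^y\le1+y+\frac12y^2e^{|y|}$ and $Z_l^2\le|Z_l|$. This gives
$$K_i\le\sum_l\Big\{\tau\delta^2\|p_l-u_l\|^2+\Big(\frac\tau\ell+2\tau^2e^{2\tau}\Big)\frac{3\delta^2}s\Big\}.$$
Take expectations using (B.2), and sum over the $r\le q/2$ receivers. Since $s=q/\ell$,
$$\mathrm{KL}(\mathsf H_1\,\|\,\mathsf H_0)\le\delta^2\Big\{\frac{5T}{2\ell}+\frac{3T^2}{\ell^2}\,e^{2T/\ell^2}\Big\}.$$

Choose $\delta=10^{-4}\min\{\eta,(\ell/T)e^{-T/\ell^2}\}$. As $\eta\le1$, the divergence is below $1/2$. So $\mathcal R\ge\delta/50$, which is the third term because $d/100\le\ell\le d$.

The largest of the three lower bounds is at least a third of their sum. This completes the proof of Theorem 2. ∎

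### B.4 Proof of Corollary 1

(a) If $\eta=O(d)$, then $\omega=O(d^{-1/2}+T^{-1/2})$. With $h=0$, the bound (4) is
$$O\big(n^{-1/2}+\sqrt{d/T}+d/T\big),$$
which proves sufficiency. Conversely, the class grows with $\eta$. If $T/d$ is bounded along a subsequence, Theorem 2 applied with $\eta\wedge1$ keeps $\mathcal R$ bounded away from zero along it.

(b) Under the stated condition, the minimum in $\rho(C)$ is at least $e^{-C}\eta$. The lower bound then matches the bound for $\widehat\lambda_W$ in A.3. ∎

### B.5 Proof of Proposition 1

Use the prior $\mathsf H_1$ with $\delta=10^{-4}$. The loss is at least the sum of the losses over the blocks $\{i\}\times\mathsf S_l$.

Fix a slot $(i,l)$. Reveal the status of every slot and all tickets other than that of $(i,l)$. With probability $\delta/2$ the slot is hidden. In that case its sender takes each value with conditional probability at most $2/s$.

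This sender enters the data only through $Y_{i1},\dots,Y_{iT}$, as a signal of variance at most $2b^2$ in Gaussian noise of variance at least $1/2$. The mutual information is therefore at most $2Tb^2\le T/\ell^2$. By Fano's inequality, any guess of the sender is correct with probability at most
$$\frac{T/\ell^2+\log2}{\log(s/2)}.$$
Since $s/2\ge\max\{22,\ n/(6d)\}$, this is at most $1/2$ when $T\le cd^2\log(en/d)$.

Distinct senders give blocks at distance $v\sqrt2$. A wrong nearest-candidate guess therefore implies a squared error of at least $v^2/2$ on the block. Summing over slots, the Bayes risk is at least $r\ell v^2\delta/8$.

We may project $\widetilde W$ onto the convex hull of the prior's support, whose squared diameter is at most $4r\ell v^2$. Networks outside $\mathfrak M(d,1)$ then contribute at most $4\cdot10^{-7}r\ell v^2$. What remains is at least $c\,r\ell v^2\ge c\,n/d$. ∎
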